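\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Isaacs' conjecture for the eleven largest degrees]{Isaacs' conjecture for the eleven largest character degrees of the upper triangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the number of irreducible characters of each of the eleven largest degrees of the unitriangular group $U_n(q)$ is a polynomial in $q-1$ with nonnegative integer coefficients. This holds for every $n$ and in every characteristic. We also give explicit recursions for the six largest degrees. The fourth of them is a formula that Le announced without proof.
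\end{abstract}

\maketitle

\section{Introduction}

For a prime power $q$, write $U_n(q)$ for the group of upper unitriangular $(n\times n)$-matrices over $\F_q$. By work of Isaacs \cite{Is1} and Huppert \cite{Hup}, its irreducible character degrees are the powers $q^e$ with
\[0\le e\le\mu(n):=\lfloor n/2\rfloor\lfloor (n-1)/2\rfloor .\]
Let $N_{n,e}(q)$ be the number of irreducible characters of degree $q^e$, taken to be $0$ for $e<0$. Refining a conjecture of Higman \cite{Hig} on the class number, Lehrer \cite{Leh} conjectured that $N_{n,e}(q)$ is a polynomial in $q$. Isaacs \cite{Is2} conjectured further that its expansion in powers of $q-1$ has nonnegative integer coefficients.

Le \cite{Le} proved Isaacs' conjecture for the three largest degrees, extending results of Marjoram and Isaacs. We prove it for the eleven largest.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0\le k\le 10$. Then $N_{n,\mu(n)-k}(q)$ is given, for all prime powers $q$, by a polynomial in $q-1$ with nonnegative integer coefficients.
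\end{theorem}

Le's theorem takes the form of three recursions in $n$. They extend as follows.

\begin{theorem}\label{thm:rec}
There are nonnegative integers $a_{j,i}=a_{j,i}(q)$, independent of $n$ and $k$, with the following properties.
\begin{itemize}
\item[(i)] For $k\ge 0$ and $n\ge 2k+3$,
\[N_{n,\mu(n)-k}(q)=\sum_{j=1}^{k+1}\ \sum_{i=j-1}^{k}(q-1)^j\,a_{j,i}\,N_{n-2j,\,\mu(n-2j)-(k-i)}(q).\]
\item[(ii)] For $i\le 10$, $a_{j,i}$ is a polynomial in $q-1$ with nonnegative integer coefficients.
\item[(iii)] The nonzero $a_{j,i}$ with $i\le5$ are
\[\begin{array}{ll}
a_{1,0}=1, & a_{4,4}=q^4+6q^3+q^2-3q,\\
a_{2,1}=q, & a_{5,4}=8q^4+12q^3-6q^2-7q+1,\\
a_{3,2}=2q^2+q-1, & a_{4,5}=q^4+3q^3-q,\\
a_{3,3}=q^2, & a_{5,5}=4q^5+22q^4+10q^3-18q^2-2q,\\
a_{4,3}=4q^3+4q^2-3q-1,\ & a_{6,5}=16q^5+32q^4-8q^3-28q^2+q+3.
\end{array}\]
\end{itemize}
\end{theorem}

The cases $k\le2$ of Theorem \ref{thm:rec} form the main theorem of \cite{Le}, and the case $k=3$ is stated there without proof. Evseev \cite{Ev} verified Isaacs' conjecture by computer for $n\le13$. For $k=10$ the recursion needs initial values up to $n=22$, and our proof uses no machine computation. Lim \cite{Lim} recently found the leading term of $N_{n,\mu(n)-k}(q)$ as $q\to\infty$ for all $k\le\lceil n/2\rceil^2/4$, but this does not decide polynomiality. At the other end of the range of degrees, Loukaki \cite{Lou} treated $e\le3$ and Marberg \cite{Mar} treated $e\le 8$. We have not been able to decide whether Theorem \ref{thm:main} holds for every fixed $k$ and all large $n$.

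The proof reduces the count to quotients of pattern groups attached to sets of points in the plane, and then removes one point at a time. Both reductions have precedents. For permutations, the algebras that occur are Marberg's crossing algebras \cite{Mar}, and the factorization over connected components is also found there. The same permutations appear in \cite{Lim}. Reductions of pattern groups by a row or column are used by Isaacs \cite{Is2} and, with a sum over antichains, by Pak and Soffer \cite{PS}. Quotients of pattern groups are used in \cite{GLMP}, and Mackey's method is applied to characters of large degree in \cite{IV}. The difficulty is that removing a point may lead out of the class of quotients of pattern groups. Our main work, in Lemmas \ref{lem:four} and \ref{lem:five}, is to control what happens then.

Section \ref{sec:alg} contains the general facts about algebra groups that we need. Section \ref{sec:diag} treats the groups coming from points in the plane. Both theorems are proved in Section \ref{sec:large}.

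\section{Some properties of characters of algebra groups}\label{sec:alg}

Put $v:=q-1$ and fix a nontrivial additive character $\theta$ of $\F_q$. Let $J$ be a finite dimensional nilpotent associative $\F_q$-algebra. The character degrees of the group $1+J$ are powers of $q$ by \cite{Is1}.

\begin{definition}
The {\em depth} of $\chi\in\Irr(1+J)$ is the integer $k$ with $|J|/\chi(1)=q^k$. We put
\[Z(J):=\sum_{\chi\in\Irr(1+J)}t^{{\rm depth}(\chi)}.\]
Our algebras are defined for all $q$ at once, so the coefficients of $Z(J)$ are functions of $q$. A polynomial in $t$ of this kind is {\em $K$-good} if, for each $k\le K$, the coefficient of $t^k$ is a polynomial in $v$ with nonnegative integer coefficients.
\end{definition}

Clearly $Z(J\oplus J')=Z(J)Z(J')$. Call a subspace $Q\subseteq J$ {\em null} if $Q^2=0$. Then $1+Q$ is an abelian subgroup, so
\begin{equation}\label{eq:null}
t^{\dim Q}\ \mbox{ divides }\ Z(J).
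\end{equation}

We use two standard facts. First, let $G=H\ltimes N$ with $N$ abelian. By Mackey's method, $\Irr(G)$ is parametrized by the pairs $(\lambda,\psi)$, where $\lambda$ runs over representatives of the $H$-orbits on $\Irr(N)$ and $\psi\in\Irr(H_\lambda)$. The corresponding character is induced from $H_\lambda N$ and has degree $|H:H_\lambda|\psi(1)$.

Second, suppose that $J^3=0$, and put $d_1:=\dim J/J^2$ and $d_2:=\dim J^2$. For $f\in(J^2)^*$ let $2r(f)$ be the rank of the alternating form $f(xy-yx)$ on $J/J^2$. Exactly $q^{d_1-2r(f)}$ irreducible characters lie over the central character $1+x\mapsto\theta(f(x))$ of $1+J^2$, and they have degree $q^{r(f)}$. Hence
\begin{equation}\label{eq:class2}
Z(J)=\sum_{f\in(J^2)^*}q^{d_1-2r(f)}\,t^{d_1+d_2-r(f)}.
\end{equation}

\begin{definition}
A {\em shape} is a finite directed graph $D$, without directed cycles or multiple arrows, with the following property. If $x_0\to x_1\to\dots\to x_r$ is a path and $x_0\to x_r$ is an arrow, then $x_i\to x_j$ is an arrow for all $i<j$.

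The {\em shape algebra} $J(D)$ has a basis $\{e_{ab}:a\to b\}$. We set $e_{ab}e_{bc}=e_{ac}$ if $a\to c$, and all other products of basis elements are zero. We write $x=\sum x_{ab}e_{ab}$ for $x\in J(D)$.
\end{definition}

The relations of a poset form a shape, whose algebra is the pattern algebra of the poset. The quotient of a pattern algebra by an ideal spanned by basis elements is again a shape algebra.

For the rest of this section, $z$ is a sink of a shape $D$ and $M:=\{a:a\to z\}$. The arrows inside $M$ form a partial order, by the definition of a shape. For an antichain $S\subseteq M$, possibly empty, put
\[E_S:=\Big\{x\in J(D-z):\ \sum_{a\in S}x_{ab}=0\ \mbox{ for all } b\in M\Big\}.\]

\begin{lemma}\label{lem:sink}
Each $E_S$ is a subalgebra, and
\[Z(J(D))=t^{|M|}\sum_{S}v^{|S|}Z(E_S),\]
where $S$ runs over the antichains of $M$.
\end{lemma}

\begin{proof}
We have $1+J(D)=H\ltimes N$, where $H=1+J(D-z)$ and $N=1+\la e_{az}:a\in M\ra$ is abelian. Using $\theta$, identify $\Irr(N)$ with the vectors $\nu=(\nu_a)_{a\in M}$. Then $1+x\in H$ acts by $\nu_b\mapsto\nu_b+\sum_a\nu_ax_{ab}$.

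Let $S$ be the set of minimal elements of the support of $\nu$. The coordinates lying above an element of $S$ can be changed arbitrarily, and the others are fixed. So each orbit contains exactly one vector whose support is an antichain, and $v^{|S|}$ orbits belong to the antichain $S$. A rescaling $e_{ab}\mapsto c_ac_b^{-1}e_{ab}$ makes the nonzero coordinates of this vector equal to $1$. Its stabilizer is then $1+E_S$. By Mackey's method, a character of depth $k$ of the stabilizer gives one of depth $|M|+k$.
\end{proof}

Given $S$, a {\em fork} is a vertex of $M$ that receives arrows from at least two vertices of $S$.

\begin{lemma}\label{lem:delete}
Let $F\subseteq M$ have no arrow to $M-F$. Let $D_{S,F}$ be obtained from $D$ by deleting $z$ and all arrows from $S$ to $M-F$. Then $D_{S,F}$ is a shape. If there are no forks, then $E_S=J(D_{S,\emptyset})$.
\end{lemma}

\begin{proof}
Suppose that a path $x_0\to\dots\to x_r$ and the arrow $x_0\to x_r$ survive, but that $x_i\to x_j$ is deleted. Then $x_i\in S$ and $x_j\in M-F$. The path $x_i\to\dots\to x_j\to z$ and the arrow $x_i\to z$ show that $x_{i+1},\dots,x_j\in M$. None of these vertices lies in $F$, so $x_i\to x_{i+1}$ was deleted, a contradiction. The last assertion is clear.
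\end{proof}

When there are forks, $E_S$ need not be a shape algebra. Its characters of small depth can still be counted.

\begin{lemma}\label{lem:four}
$Z(E_S)$ is $4$-good.
\end{lemma}

\begin{proof}
Put $E:=E_S$. Call an element of $E$ {\em simple} if it has the form $\pm e_{ab}$, or $e_{ab}-e_{a'b}$ with distinct $a,a'\in S$. We refer to $b$ as its column and to $a$ (or $a,a'$) as its rows. The simple elements span $E$, and a product of two of them is simple or zero. Their coordinate vectors have at most one entry $1$ and at most one entry $-1$, so they form a totally unimodular matrix. Hence the rank of a set of simple elements, or of its projection to some of the coordinates, does not depend on $q$. In particular, $\dim E^i$ does not depend on $q$. Note that two independent simple elements in the same column share at most one row.

There is no path between two vertices of $S$. So collapsing $S$ to a single vertex $s$ creates no directed cycle. This gives a grading $E=\bigoplus E_{ij}$ by pairs of vertices of the collapsed graph. Here $E_{ij}E_{jl}\subseteq E_{il}$, all other products vanish, and $\dim E_{ij}\le1$ unless $s\in\{i,j\}$.

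\smallskip
{\em Case $E^3\ne0$.} Choose simple elements $x\in E_{12}$, $y\in E_{23}$, $w\in E_{34}$ with $xyw\neq0$, where $1,2,3,4$ denote suitable vertices. They generate a subalgebra $H$ with $1+H\simeq U_4(q)$. If $\dim E=6$, then $E=H$ and $Z(E)\equiv qvt^4 \pmod {t^5}$.

Otherwise nilpotency gives a homogeneous $g\notin H$ with $gE+Eg\subseteq H$. Let $Q:=\la y,xy,yw,xyw\ra$. If $gQ\neq0$, then $g\in E_{12}$ and $gy\in\la xy\ra$. Subtracting a multiple of $x$ from $g$ then gives $gQ=Qg=0$. The case $Qg\ne0$ is symmetric. Thus $Q+\la g\ra$ may be taken null, and $t^5$ divides $Z(E)$.

\smallskip
{\em Case $E^3=0$.} We use \eqref{eq:class2}. For homogeneous $x,y$, at most one of $xy,yx$ is nonzero, so $E^2$ is spanned by commutators. Hence $d_2\le\binom{d_1}2$, and $r(f)\geq1$ for $f\neq0$. All depths are at least $d_2+d_1/2$. So we need only consider $d_2\le1$ and $(d_1,d_2)=(3,2),(4,2)$. The case $d_2=0$ is trivial, and in the case $(3,2)$ we have $r(f)=1$ for all $f\ne0$.

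Let $d_2=1$, say $E^2\subseteq E_{il}$. For $f\neq0$, $r(f)$ is the sum over $j$ of the ranks of the pairings $E_{ij}\times E_{jl}\to E^2$. If $j\ne s$, one of the two spaces has dimension at most $1$, so the rank is $1$ or $0$ according as the pairing is nonzero or zero. If $j=s$, the rank is the dimension of the projection of $E_{sl}$ to the rows $a\in S$ with $i\to a$. Thus $r(f)$ does not depend on $q$, and $Z(E)$ is $4$-good.

Finally let $(d_1,d_2)=(4,2)$. No depth is smaller than $4$, and the coefficient of $t^4$ counts the $f$ for which the form is nondegenerate. Choose four simple elements giving a basis of $E/E^2$ for all $q$. The Pfaffian has three terms. Each is zero or of the form $\pm f(p)f(p')$ with simple $p,p'\in E^2$. If at most one term is present, the count is $0$, $v^2$ or $qv$, and which of these occurs does not depend on $q$.

Suppose that two terms are present. We show that the form is then degenerate for every $f$. The four basis elements form a $4$-cycle in which neighbours have a nonzero product. Since the collapsed graph has no directed cycle, they can be named $x,x',y,y'$ so that one of the following holds.

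(a) {\em The products $xy,xy',x'y,x'y'$ are nonzero.} They pass through a common vertex $j$, and all other products of basis elements vanish.

Suppose that $j\ne s$. Then $y=\pm e_{jc}$ and $y'=\pm e_{jc'}$ with $c\ne c'$. As $d_2=2$, the products $xy,x'y$ are proportional, and so are $xy',x'y'$. Hence all four involve only the one row shared by $x$ and $x'$. A nonzero combination of $x,x'$ vanishing in this row lies in the radical.

Suppose that $j=s$, so that $x=\pm e_{ua}$ and $x'=\pm e_{u'a'}$. Both $y$ and $y'$ involve the rows $a$ and $a'$. If $u=u'$, then $a\neq a'$ and $e_{ua}+e_{ua'}$ lies in the radical. If $u\ne u'$, then $d_2=2$ forces $y,y'$ to have the same column, so $a=a'$. A nonzero combination of $y,y'$ vanishing in row $a$ then lies in the radical.

(b) {\em The products $xy,xy',yx',y'x'$ are nonzero.} Then $y,y'$ lie in the same $E_{ij}$, so $s\in\{i,j\}$. As $d_2=2$, the products $xy,xy'$ are proportional, and so are $yx',y'x'$. The first fact shows that $y,y'$ have the same column. Hence $i=s$ and $x=\pm e_{ua}$, where $a$ is the row shared by $y,y'$. The second fact shows that $yx',y'x'$ involve only row $a$. Again a nonzero combination of $y,y'$ vanishing in row $a$ lies in the radical.
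\end{proof}

\begin{corollary}\label{cor:seven}
For every shape $D$, $Z(J(D))$ is $7$-good.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:sink} and induction on the number of vertices. If $S$ has no forks, then $E_S$ is the algebra of a shape with fewer vertices. Otherwise $|M|\ge3$, and Lemma \ref{lem:four} applies.
\end{proof}

\section{Diagrams}\label{sec:diag}

\begin{definition}
A {\em diagram} is a triple $(P,C,R)$ as follows.
\begin{itemize}
\item[(i)] $P$ is a finite set of points in the plane, no two on a horizontal or vertical line. We write $a<b$ if $a$ is both to the left of $b$ and lower than $b$.
\item[(ii)] $C$ consists of the $|C|$ leftmost points of $P$, and $R$ of the $|R|$ highest points.
\item[(iii)] $C$ and $R$ are disjoint chains, possibly empty, and $|C|\ge|R|$.
\end{itemize}
Its shape has an arrow $a\to b$ whenever $a<b$ and $(a,b)\notin C\times R$.
\end{definition}

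The algebra of a diagram is the pattern algebra of $P$ modulo the ideal spanned by the $e_{cr}$ with $c\in C$ and $r\in R$. The words {\em above} and {\em below} will always refer to the partial order. The aim of this section is the following result.

\begin{theorem}\label{thm:ten}
If $D$ is the shape of a diagram, then $Z(J(D))$ is $10$-good.
\end{theorem}

If $R=\emptyset$, the shape does not depend on $C$, and we take $C=\emptyset$. We apply Section \ref{sec:alg} to the highest point $z$. Then $M$ consists of the points outside $C$ to the left of $z$, and
\begin{equation}\label{eq:R}
R-\{z\}\subseteq M .
\end{equation}
List an antichain $S\subseteq M$ from left to right as $a_1,\dots,a_h$, so that the heights decrease. A {\em consecutive pair} is a pair $(a_i,a_{i+1})$. It is {\em linked} if some fork lies above both points. When we say that $E_S$ is a shape algebra, we mean that it is isomorphic to the algebra of a shape that does not depend on $q$.

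\begin{lemma}\label{lem:moves}
The following hold.
\begin{itemize}
\item[(i)] Let $(a,a')$ be a consecutive pair with $a\notin R$. Suppose that every point above $a'$ is above $a$, and every point below $a$ is below $a'$. Then $E_S\simeq E_{S-\{a'\}}$.
\item[(ii)] Suppose that, for each linked pair $(a,a')$, every point below $a'$ is below $a$. Then $E_S$ is a shape algebra.
\item[(iii)] Suppose that there is exactly one fork $b$, and that it is maximal in $P-\{z\}$. Suppose also that for some $a_0\in S$ below $b$ there is no $x<a_0$ with $x\to b$. Then $E_S$ is a shape algebra.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Conjugation by the matrix $1+e_{aa'}$ preserves the pattern algebra of $P-\{z\}$. It fixes each $e_{cr}$ with $c\in C$ and $r\in R$, because $a'\notin C$ and $a\notin R$. Its only effect on the rows indexed by $S$ is to add row $a'$ to row $a$. So it maps $E_S$ onto $E_{S-\{a'\}}$.

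(ii) Let $V$ be the vector space with basis $P-\{z\}$, on which $e_{ab}$ sends $b$ to $a$. Let $T_b$ be the span of the points below $b$. If $b\in M$, we further require in $T_b$ that the coordinates indexed by $S$ sum to zero. Then $E_S=\tilde E/I$, where
\[\tilde E=\{x: x(b)\in T_b\mbox{ for all }b\},\qquad I=\{x: xV\subseteq\la C\ra,\ x(b)=0\mbox{ for }b\notin R\}.\]

Change the basis by putting $\bar a_i:=a_i-a_{i+1}$ when $(a_i,a_{i+1})$ is linked, and $\bar b:=b$ for all other points. If $b\in M$, the points of $S$ below $b$ form an interval $a_i,\dots,a_j$, all of whose consecutive pairs are linked. If $b\notin M$, they form a final segment of $S$. In both cases $T_b$ is spanned by new basis vectors. The same holds for $\la C\ra$ and $\la b:b\notin R\ra$.

By hypothesis, $T_{a_{i+1}}\subseteq T_{a_i}$ for linked pairs. So $\tilde E$ is also defined by the conditions $x(\bar b)\in T_b$. Thus $\tilde E$ and $I$ are spanned by matrix units for the new basis. Hence $\tilde E$ is a pattern algebra and $\tilde E/I$ is a shape algebra.

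(iii) The shape $D_{S,\{b\}}$ has no path of length at least two from $a_0$ to $b$. Deleting the arrow $a_0\to b$ therefore leaves a shape $D'$. By hypothesis, $e_{a_0b}$ annihilates $J(D-z)$ on both sides. So the map that sends $e_{ab}-e_{a_0b}$ to $e_{ab}$ for $a\in S-\{a_0\}$, and fixes the other basis elements, is an isomorphism $E_S\to J(D')$.
\end{proof}

\begin{lemma}\label{lem:five}
If $|M|\le5$, then either $E_S$ is a shape algebra, or it has for all $q$ a null subspace of dimension $11-|M|$.
\end{lemma}

\begin{proof}
Suppose that neither holds. We write $xy$ for $e_{xy}$. In each list of elements below, no point occurs both as a row and as a column, so the list spans a null subspace.

By Lemma \ref{lem:moves} (i), we may assume that each consecutive pair $(a,a')$ with $a\notin R$ satisfies at least one of the following.
\begin{itemize}
\item[($\alpha$)] Some point $c$ is above $a'$ but not above $a$.
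\item[($\beta$)] Some point $x$ is below $a$ but not below $a'$.
\end{itemize}
By Lemma \ref{lem:moves} (ii), there are a consecutive pair $(a,a')$, a fork $b$ above both points, and a point $u$ below $a'$ but not below $a$. We fix them. The point $u$ is to the right of $a$, so $\{a,a',u,b\}\subseteq M$. Thus $|M|$ is $4$ or $5$, and null subspaces have dimension at most $6$ or $5$ respectively. If there is a second fork $b'$, then $|M|=5$ and $S=\{a,a'\}$. For a fork $p$ put $y_p:=e_{ap}-e_{a'p}\in E_S$.

\smallskip
{\em Step 1. No point of $S$ below $b$ lies in $R$. If $|M|=4$, then all relations of $P-\{z\}$ are arrows.}

If $b\notin R$, both claims follow from the definition of $R$ and \eqref{eq:R}. Let $b\in R$, and let $a_0$ be the highest point of $S$ below $b$. By \eqref{eq:R}, every point of $P-\{z\}$ above $b$ is a fork. So by Lemma \ref{lem:moves} (iii), either there is a second fork $b'$, or there is $x<a_0$ with $x\to b$. In the latter case $x\in M$ and $x\ne u$. In either case $|M|=5$, and we have one of the lists
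\[y_b,\ y_{b'},\ ub,\ ub'\qquad\mbox{or}\qquad xa_0,\ xb,\ ua',\ ub.\]
If $a_0\in R$, then $|C|\ge|R|\ge3$. Two arrows from the least point of $C$ to other points of $C$ then extend the list to six elements, which is impossible.

\smallskip
{\em Step 2. Every point $p\ne z$ above both $a$ and $a'$ is a fork.}

Otherwise $p\notin M$, so $p\notin R$, and we have the list $y_b,ub,ap,a'p,up$. In case ($\alpha$) we can add $uc$, and also $a'c$ if $|M|=4$. In case ($\beta$) we can add $xp$, and also $xb$ if $|M|=4$. Each of these lists is too long.

It follows that if $b$ is the only fork, it is maximal in $P-\{z\}$. By Lemma \ref{lem:moves} (iii), each point of $S$ below $b$ then lies above a point that has an arrow to $b$. So there is always an arrow $\varepsilon\neq ub$ from a point below $a$ or $a'$ to a fork. (If there is a second fork, take $\varepsilon=ub'$.)

\smallskip
{\em Step 3. The only points of $S$ below a fork are $a$ and $a'$.}

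Otherwise $|S|=3$, $M=S\cup\{u,b\}$, and $S$ lies below the only fork $b$. Let $X$ be the set of points below some point of $S$. The arrows leaving $X$ span a null subspace. They include $ub$, $\varepsilon$ and one arrow into each point of $S$, so there are no others.

Hence each point of $S$ is above exactly one point, and $|X|=2$. The points of $S$ above a given point form an interval, so the two points of some consecutive pair lie above the same point of $X$. This pair does not satisfy ($\beta$), so it satisfies ($\alpha$). The resulting point $c$ is not in $M$, hence not in $R$. It receives a sixth arrow from $X$, a contradiction.

\smallskip
{\em Step 4. No point $p$ is below both $a$ and $a'$.}

Otherwise we have the list $pa,pa',ua',ub,\varepsilon$. We can add $uc$ in case ($\alpha$) and $xa$ in case ($\beta$), so $|M|=4$. But then we have seven elements, namely
\[pa,\ pa',\ ua',\ ub,\ pb,\ uc,\ pc\qquad\mbox{or}\qquad pa,\ pa',\ ua',\ ub,\ pb,\ xa,\ xb.\]

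\smallskip
{\em Step 5. Identifying $a$ with $a'$.}

Let $F$ be the set of forks, and consider the shape $D_{S,F}$. A point outside $M$ that is above $a$ is also above $a'$. So by Step 2, all arrows of $D_{S,F}$ leaving $a$ end in $F$. Let $D'$ be obtained from $D_{S,F}$ by identifying $a$ and $a'$ to a vertex $s$, with a single arrow from $s$ to each fork. It has no directed cycle. By Steps 3 and 4, the assignments
\[y_p\mapsto -e_{sp},\qquad e_{xa}\mapsto-e_{xs},\qquad e_{xa'}\mapsto e_{xs},\qquad e_{a'c}\mapsto e_{sc}\quad(c\notin M),\]
with all other basis elements fixed, define a linear bijection from $E_S$ to the span of the arrows of $D'$.

Suppose first that there are no points $x<a$ and $c>a'$ with $c\notin M\cup\{z\}$ and $x<c$. Consider a path in $D'$ whose ends are joined by an arrow. It cannot enter $s$ through $a$ and leave through $a'$ to a point outside $F$, since its ends would then be such points $x$ and $c$. So it lifts to a path in $D_{S,F}$ whose ends are joined by an arrow. It follows that $D'$ is a shape and that the bijection is multiplicative. This is a contradiction.

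So such points $x$ and $c$ exist. The list $y_b,ub,\varepsilon,a'c,uc,xc$ shows that $|M|=4$. Put $X:=\{x,u,a,a'\}$ and $Y:=\{b,c\}$. The elements of $E_S$ with rows in $X$ and columns in $Y$ form a null subspace of dimension $6$. It could be enlarged by any further point of $P-\{z\}$ above a point of $X$ or below a point of $Y$, and by any arrow between two further points. So all further points are isolated, and $E_S$ has the basis
\[xa,\ ua',\ y_b,\ a'c,\ xb,\ ub,\ uc,\ xc.\]
The last element is not a product and spans a direct summand. The bijection above identifies the span of the others with the algebra of the shape with arrows $xs,us,sb,sc,xb,ub,uc$. Hence $E_S$ is a shape algebra, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
We induct on $|P|$. By Lemma \ref{lem:sink}, it suffices to show that each $t^{|M|}Z(E_S)$ is $10$-good. For $|M|\ge6$ this follows from Lemma \ref{lem:four}. For $3\le|M|\le5$ it follows from Lemma \ref{lem:five}, Corollary \ref{cor:seven} and \eqref{eq:null}.

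Let $|M|\le2$. There are no forks, and $E_S=J(D-z)$ unless $M=\{a,b\}$ with $a<b$ and $S=\{a\}$. In that case the arrow $a\to b$ is also deleted. The points $a,b$ are horizontally adjacent, so this amounts to exchanging their horizontal coordinates. The result is a diagram unless both points lie in $R$. If they do, then $R=\{a,b,z\}$, the points $a,b$ have become isolated, and we may remove them. In all cases $E_S$ is the algebra of a diagram with fewer points.
\end{proof}

\section{Irreducible representations of $U_n(q)$ of large degree}\label{sec:large}

Put $m:=\lfloor n/2\rfloor$ and $m':=n-m$, so that $\mu(n)=\binom{m'}2+\binom m2$. Let
\[Z_n:=\sum_{k\ge0}N_{n,\mu(n)-k}(q)\,t^k,\qquad Z_0:=1.\]

\subsection{The eleven largest degrees}

Let $\pi$ be a bijection from a subset of $\{1,\dots,m'\}$ to a subset of $\{1,\dots,m\}$, and let $|\pi|$ be the size of these subsets. We attach a diagram to $\pi$. It has a point $(\pi(i),i)$ for each $i$ in the domain. The set $C$ consists of the points $(i-n,i)$ for $i$ outside the domain, and $R$ of the points $(l,n+l)$ for $l$ outside the image. Note that $|C|-|R|=m'-m\ge0$. Let $D_\pi$ be the shape of this diagram.

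\begin{lemma}\label{lem:sum}
$Z_n=\sum_\pi v^{|\pi|}Z(J(D_\pi))$.
\end{lemma}

\begin{proof}
Write $U_n(q)=H\ltimes N$, where $H=U_{m'}(q)\times U_m(q)$ has order $q^{\mu(n)}$ and $N$ is the additive group of $(m'\times m)$-matrices. The characters of $N$ are $X\mapsto\theta({\rm tr}\,WX)$ for $(m\times m')$-matrices $W$, and $(g,g')\in H$ acts by $W\mapsto g'^{-1}Wg$.

By Gaussian elimination, each orbit contains a unique matrix with at most one nonzero entry in each row and column. These entries occupy the positions $(\pi(i),i)$ for some $\pi$, and $v^{|\pi|}$ orbits belong to $\pi$. Conjugating by a diagonal matrix, we may take the entries to be $1$.

The stabilizer is then $1+J$, where $J$ consists of the pairs $(x,y)$ of strictly upper triangular matrices with $Wx=yW$. This equation says that
\begin{itemize}
\item $x_{ii'}=y_{\pi(i)\pi(i')}$ if $i,i'$ are in the domain,
\item $x_{ii'}=0$ if $i$ is in the domain and $i'$ is not,
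\item $y_{ll'}=0$ if $l'$ is in the image and $l$ is not.
\end{itemize}
So $J$ has a basis consisting of the pairs $(e_{ii'},e_{\pi(i)\pi(i')})$ with $i<i'$ and $\pi(i)<\pi(i')$, the pairs $(e_{ii'},0)$ with $i$ outside the domain, and the pairs $(0,e_{ll'})$ with $l'$ outside the image. These correspond to the arrows of $D_\pi$ and multiply in the same way. By Mackey's method, a character of $1+J$ of depth $k$ gives a character of $U_n(q)$ of degree $q^{\mu(n)-k}$.
\end{proof}

Theorem \ref{thm:main} follows from Lemma \ref{lem:sum} and Theorem \ref{thm:ten}.

\subsection{The recursion}

The graph of a permutation of $\{1,\dots,j\}$ is a diagram with $C=R=\emptyset$. Call it {\em connected} if its comparability graph is connected. Recall that a set of points is disconnected exactly when it splits into two nonempty parts, one entirely lower than and to the right of the other. Define
\[A_j=\sum_ia_{j,i}t^i:=\sum Z(J(D)),\]
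where the last sum is over the shapes of the connected permutations of size $j$.

\begin{proof}[Proof of Theorem \ref{thm:rec} (i) and (ii)]
Part (ii) follows from Theorem \ref{thm:ten}.

In a connected poset with $j$ points, the arrows leaving the minimal points form a connected spanning subgraph. They span a null subspace of dimension at least $j-1$. Hence $a_{j,i}=0$ for $i<j-1$.

Say that $\pi$ {\em breaks at} $j\ge1$ if it maps $\{1,\dots,j\}$ onto $\{m-j+1,\dots,m\}$. If $j$ is the first break, then $D_\pi$ is the disjoint union of the shape of a connected permutation of size $j$ and a shape $D_{\pi'}$ belonging to $U_{n-2j}(q)$. Both can be chosen freely. So Lemma \ref{lem:sum} gives
\[Z_n=B_n+\sum_{j=1}^mv^jA_jZ_{n-2j},\]
where $B_n$ is the contribution of the $\pi$ with no break.

For such $\pi$ the poset $P$ is connected. Indeed, in a splitting of $P$ the chain $C\cup R$ would lie in the upper left part, and the other part would give a break. As $P$ has $m'+|R|$ points, at least $m'+|R|-1$ relations start at minimal points. Exactly $|R|$ of them lie in $C\times R$. By \eqref{eq:null}, $t^{m'-1}$ divides $B_n$. If $n\ge2k+3$, then $k<m'-1$, and comparing coefficients of $t^k$ gives (i).
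\end{proof}

\subsection{The six largest degrees}

For $j\ge2$, let $G_j$ be the part of $A_j$ that comes from permutations whose comparability graph has no cut point.

\begin{lemma}\label{lem:glue}
For $j\ge2$ we have $A_j=G_j+2\sum_{i=2}^{j-1}G_iA_{j+1-i}$.
\end{lemma}

\begin{proof}
Let $p$ be a cut point of a connected permutation $P$. Split $P-\{p\}$ into a lower right part $P_1$ and an upper left part $P_2$. The point $p$ is either above points of both parts or below points of both. In the first case it is the highest point of $P_1\cup\{p\}$ and the rightmost point of $P_2\cup\{p\}$. In the second case it is the leftmost point of $P_1\cup\{p\}$ and the lowest point of $P_2\cup\{p\}$. Conversely, any two connected permutations of size at least two can be glued in each of these two ways. The pattern algebra of the result is the direct sum of the two pattern algebras.

Choose $p$ and the splitting with $|P_1|$ minimal. Then $P_1\cup\{p\}$ has no cut point, since the lower right part belonging to such a point would avoid $p$ and be a smaller choice of $P_1$. A decomposition with this property is unique. Indeed, $P_1\cup\{p\}$ is the block of the comparability graph that contains the lowest and the rightmost point, and $p$ is its only point with neighbours outside it.
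\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec} (iii)]
Write $(c_1,\dots,c_r)$ for the poset formed by stacking antichains of sizes $c_1,\dots,c_r$. The values of $Z$ below follow from \eqref{eq:class2} or Lemma \ref{lem:sink}. We have $A_1=1$, $G_2=qt$ and $G_3=vt^2+q^2t^3$. Five permutations contribute to $G_4$:
\[\begin{array}{ll}
(2,2):& q^4t^4,\\
(1,2,1):& vt^3+q^4t^5,\\
(2,1,1),\ (1,1,2):& q(q^2-1)t^4+q^3t^5\ \mbox{ each},\\
(1,1,1,1):& qvt^4+q(q^2-1)t^5+q^3t^6.
\end{array}\]

Of the $29$ permutations that contribute to $G_5$, twenty consist of two points lying entirely above or entirely below the other three. They have a null subspace of dimension $6$. The other nine are as follows, with $Z$ taken modulo $t^6$.
\begin{center}
\begin{tabular}{lcl}
poset & number & $Z$\\ \hline
$(1,3,1)$ & $1$ & $vt^4$\\
comparability graph a $5$-cycle with one chord & $2$ & $q^3vt^5$\\
a zigzag on four points, with a top or a bottom added & $4$ & $q^2vt^5$\\
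a $2$-chain and a point, with a top and a bottom added & $2$ & $qvt^5$
\end{tabular}
\end{center}
Hence $G_5\equiv vt^4+2q(q+1)^2vt^5\pmod{t^6}$.

Suppose that a permutation contributing to $G_6$ has a character of depth $5$. Then the arrows leaving the minimal points form a tree. If there were two minimal points, some point $b$ would lie above two of them. It would be maximal, since the tree has no cycle. Every relation outside the tree joins two points with a common minimal point below them, so $b$ would be a cut point.

Thus there is a least point, and dually a greatest point. If two of the other points satisfied $p<p'$, the arrows from $p$ and the least point to the remaining four points would span a null subspace of dimension at least $6$. So the poset is $(1,4,1)$, and $G_6\equiv vt^5\pmod{t^6}$.

Substituting these values in Lemma \ref{lem:glue} gives the stated coefficients.
\end{proof}

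We close with a remark on the scope of the method. Theorem \ref{thm:ten} is false for general pattern algebras. Start with the poset $(2,1,2)$, and insert a new point between each of its four pairs of a minimal and a maximal point. By \eqref{eq:class2}, the characters of depth $10$ correspond to the invertible $(2\times2)$-matrices with no zero entry. Their number is $v^4-v^3$. So the restriction to diagrams is needed to reach $k=10$. For larger pattern groups even polynomiality fails \cite{HP}. Our argument gives no conclusion about $N_{n,\mu(n)-k}(q)$ for $k\ge11$ beyond the recursion of Theorem \ref{thm:rec} (i).

\end{document}
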